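# Divergence of the magnetic Dirichlet-to-Neumann ground state energy for general magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest eigenvalue of the magnetic Dirichlet-to-Neumann operator is known to tend to infinity with the field strength when the field vanishes to at most finite order on the boundary. We study this question with no non-degeneracy assumption. In planar domains we compute the lower limit of the eigenvalue exactly, and deduce that it diverges if and only if the set where the field is non-zero satisfies a capacity condition along the boundary. In three dimensions this condition is sufficient but not necessary, and no criterion depending only on the order of magnitude of the field can exist. We also compare the growth of the eigenvalue, for every smooth field, with that of a non-magnetic problem. The upper bound loses one logarithm, and this power is optimal in dimension three.

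## 1. Introduction

### 1.1. The magnetic Dirichlet-to-Neumann operator

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a regular domain, that is, a bounded connected open set with smooth boundary. For a real magnetic potential $A$, identified with a 1-form, we write $B=\operatorname{curl}A$ and $\nabla_A=\nabla-iA$. The ground state energy of the magnetic Dirichlet-to-Neumann operator is
$$
\lambda^{\rm DN}(A)=\inf\big\{\|\nabla_Au\|_\Omega^2:\ u\in H^1(\Omega),\ \|u\|_{\partial\Omega}=1\big\},
$$
where the norms are those of $L^2$.

Starting from computations in balls, Chakradhar, Gittins, Habib and Peyerimhoff [CGHP] conjectured that $\lambda^{\rm DN}(bA)\to+\infty$ as $b\to+\infty$. Helffer and Nicoleau [HN] proved this for a constant field in the disk. Helffer, Kachmar and Nicoleau [HKN] treated general domains and found the leading term, of order $b^{1/2}$, for non-vanishing fields. Shen [Sh] obtained the order $b^{1/(\kappa+2)}$ when the maximal vanishing order $\kappa$ of $B$ on $\partial\Omega$ is finite.

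Without such an assumption the zero set of $B$ may have infinitely many holes, each producing an Aharonov–Bohm effect. Our purpose is to understand divergence in this generality. Put
$$
Z=\{x\in\Omega: B(x)=0\},\qquad U=\Omega\setminus Z,\qquad H^1_Z=\{f\in H^1(\Omega;\mathbb R): f=0\text{ a.e. on }U\},
$$
and introduce the non-magnetic Steklov energy of the zero set,
$$
\sigma_Z=\inf\big\{\|\nabla f\|_\Omega^2:\ f\in H^1_Z,\ \|f\|_{\partial\Omega}=1\big\}\in[0,+\infty].
$$
We denote balls by $\mathcal B(x,r)$ and set
$$
\operatorname{cap}(U;x,r)=\inf\big\{\|\nabla\phi\|^2:\ \phi\in H^1_0(\mathcal B(x,2r)),\ \phi\ge1\text{ a.e. on }U\cap\mathcal B(x,r)\big\}.
$$
By Proposition 2.2 below, $\sigma_Z=+\infty$ if and only if there is $c>0$ such that
$$
\operatorname{cap}(U;x,r)\ge c\,r^{d-2}\quad\text{for all }x\in\partial\Omega\text{ and }0<r<c. \tag{C}
$$

### 1.2. Planar domains

In two dimensions the divergence problem has a complete answer, even for rough fields of variable sign.

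**Theorem 1.1.** *Let $\Omega\subset\mathbb R^2$ be a regular domain and let $A\in W^{1,p}(\Omega;\mathbb R^2)$ for some $p>1$. Then*
$$
\liminf_{b\to+\infty}\lambda^{\rm DN}(bA)=\sigma_Z .
$$
*In particular, $\lambda^{\rm DN}(bA)\to+\infty$ if and only if (C) holds.*

For instance, divergence holds whenever $B\ne0$ almost everywhere near $\partial\Omega$. It fails if $U$ is a dense union of disks of sufficiently small total capacity, whatever fluxes these disks carry.

The closest earlier result is due to Christ and Fu [CF]. They consider the Dirichlet problem in a disk with a Hölder continuous field $B\ge0$. They prove that if the ground state energy of $-\Delta+bB$ stays bounded, then that of $(-i\nabla-bA)^2+bB$ is bounded along a sequence. They also show that this can fail for $B\in L^1$, and that the magnetic energy can have infinite upper limit for smooth $B$. We take from them the idea of choosing $b$ by the pigeonhole principle. Here the fluxes are grouped by the sublevel components of a test function and controlled by Moser's inequality, which gives the exact lower limit.

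The zero set also governs the strong field limit in the work of Hempel and Herbst [HH], where $A$ itself vanishes on $Z$, and of Herbst and Nakamura [HeN], where the relevant homology has finite rank.

### 1.3. Three dimensional case

Condition (C) remains sufficient for divergence when $d=3$ (Proposition 2.1). It is no longer necessary, even for $C^\infty$ fields.

**Theorem 1.2.** *Let $\Omega\subset\mathbb R^3$ be a regular domain and let $\varepsilon>0$. There exist $A,A'\in C^\infty(\overline\Omega;\mathbb R^3)$ whose fields satisfy $B=\theta B'$, for a function $\theta$ with $1\le\theta\le1+\varepsilon$, such that for some $c>0$*
$$
\lambda^{\rm DN}(bA)\ge \frac{c\,\log b}{(\log\log b)^5}\quad\text{for all large } b,
$$
*while*
$$
\sigma_Z\le\liminf_{b\to+\infty}\lambda^{\rm DN}(bA')\le\varepsilon .
$$

The two fields have the same zero set, the same direction and almost the same strength at every point. As in the non-smooth planar example of [CF], the divergence is a pure Aharonov–Bohm effect. A smooth example is possible in three dimensions because a given total length of flux tubes can be split into many small rings. Their fluxes are then too numerous to be made almost integral simultaneously.

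### 1.4. The rate of growth

For a bounded potential $V\ge0$, let
$$
\sigma(V)=\inf\Big\{\int_\Omega\big(|\nabla f|^2+Vf^2\big)\,dx:\ f\in H^1(\Omega;\mathbb R),\ \|f\|_{\partial\Omega}=1\Big\}.
$$

**Theorem 1.3.** *Let $\Omega\subset\mathbb R^d$ be a regular domain, $d\in\{2,3\}$.*

*(i) There is a constant $C$, depending only on $\Omega$, such that for all $A\in C^1(\overline\Omega;\mathbb R^d)$,*
$$
\lambda^{\rm DN}(A)\le C\log\big(2+\|B\|_\infty\big)\,\big(1+\sigma(|B|)\big).
$$

*(ii) If $A\in C^\infty(\overline\Omega;\mathbb R^d)$, $B\not\equiv0$ and $0<\varepsilon<1$, there are $c,C>0$ such that for all large $b$,*
$$
c\,\sigma\big(b^{1-\varepsilon}|B|\big)\le\lambda^{\rm DN}(bA)\le C\,\sigma\big(b|B|\big)\log b .
$$

Part (i) is an inequality of paramagnetic type. Avron and Simon [AS] showed that the Aharonov–Bohm effect obstructs such inequalities in their exact form.

Since $\sigma(b|B|)\le\sigma_Z$, we get $\lambda^{\rm DN}(bA)=\mathcal O(\log b)$ whenever (C) fails. The growth in Theorem 1.2 is therefore the fastest possible, up to powers of $\log\log b$. Conversely, that theorem shows that for $d=3$ the logarithm in (i) cannot be replaced by a smaller power of it.

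We do not settle the two main non-asymptotic questions for constant fields. These are the isoperimetric inequality for all $b$, raised in [HKN], and monotonicity in $b$ on simply connected domains, raised for the Neumann problem in [LS].

### 1.5. Organization

Section 2 contains preliminaries, including the sufficiency of (C). Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. Sections 5 and 6 give the lower and upper bounds of Theorem 1.3.

## 2. Preliminaries

### 2.1. Standard tools

We write $f_E$ for the mean of $f$ over $E$. We use the diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$ and, for real $g$ and $\phi$, the identity
$$
|\nabla_A(ge^{i\phi})|^2=|\nabla g|^2+g^2|A-\nabla\phi|^2. \tag{2.1}
$$
If $\mathcal D\subset\mathbb R^2$ is a disk, $v\in H^1_0(\mathcal D)$ and $\varepsilon>0$, Moser's inequality [M] implies
$$
|\{v\ge\varepsilon\}|\le C|\mathcal D|\exp\big(-4\pi\varepsilon^2/\|\nabla v\|^2\big). \tag{2.2}
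$$
Dirichlet's approximation theorem states that, for real numbers $\xi_1,\dots,\xi_n$ and an integer $Q\ge1$, there is an integer $1\le q\le Q^n$ with $\operatorname{dist}(q\xi_i,\mathbb Z)\le1/Q$ for all $i$.

For a positive measure or function $\mu$ on a ball $\mathcal B$, let $I\mu(x)=\int_{\mathcal B}|x-y|^{1-d}\,d\mu(y)$. If $f\in H^1(\mathcal B)$, then
$$
|f-f_{\mathcal B}|\le C\,I(|\nabla f|)\quad\text{a.e. in }\mathcal B. \tag{2.3}
$$
If $A\in L^2(\mathcal B)$ and $\operatorname{curl}A\in L^{6/5}(\mathcal B)$, the averaged Poincaré gauge [IL] provides $\phi\in H^1(\mathcal B)$ such that
$$
|A-\nabla\phi|\le C\,I(|\operatorname{curl}A|)\quad\text{a.e. in }\mathcal B. \tag{2.4}
$$

### 2.2. The lower limit

**Proposition 2.1.** *Let $A\in C^1(\overline\Omega)$, or let $d=2$ and $A\in W^{1,p}(\Omega)$ with $p>1$. Then $\liminf_{b\to+\infty}\lambda^{\rm DN}(bA)\ge\sigma_Z$.*

*Proof.* With $D_j=\partial_j-ibA_j$ and $B_{jk}=\partial_jA_k-\partial_kA_j$, we have
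$$
bB_{jk}|u|^2=2\operatorname{Im}(\overline{D_ju}\,D_ku)-\partial_j\operatorname{Im}(\bar uD_ku)+\partial_k\operatorname{Im}(\bar uD_ju).
$$
By approximation and Sobolev embedding, this holds in the sense of distributions for all $u\in H^1(\Omega)$. Hence, for $\varphi\in C_c^\infty(\Omega)$,
$$
\Big|\int_\Omega\varphi B_{jk}|u|^2\,dx\Big|\le \frac{C_\varphi}{b}\big(\|\nabla_{bA}u\|_\Omega^2+\|u\|_\Omega^2\big). \tag{2.5}
$$
Suppose that the lower limit $\Lambda$ is finite. Take $b_n\to+\infty$ and $u_n$ with $\|u_n\|_{\partial\Omega}=1$ and $\|\nabla_{b_nA}u_n\|^2_\Omega\to\Lambda$. Along a subsequence, $|u_n|$ converges weakly in $H^1(\Omega)$ to some $f$ with $\|f\|_{\partial\Omega}=1$ and $\|\nabla f\|_\Omega^2\le\Lambda$. The convergence is strong in $L^2$, and in every $L^q$ with $q<\infty$ if $d=2$. Thus (2.5) gives $Bf^2=0$, that is, $f\in H^1_Z$. ∎

### 2.3. The capacity condition

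**Proposition 2.2.** *Condition (C) holds if and only if $\sigma_Z=+\infty$.*

*Proof.* The equality $\sigma_Z=+\infty$ means that every element of $H^1_Z$ has zero trace. Assume this, and let $\phi$ be admissible for $\operatorname{cap}(U;x,r)$. Then $\zeta(1-\phi)_+\in H_Z^1$ for every real $\zeta\in C_c^\infty(\mathcal B(x,r))$, so $\phi\ge1$ on $\partial\Omega\cap\mathcal B(x,r)$. The trace inequality gives $r^{d-1}\le Cr\|\nabla\phi\|^2$, which is (C).

Conversely, assume (C). Extend $f\in H^1_Z$ to a function in $H^1(\mathbb R^d)$, and let $\bar f$ be its mean over $\mathcal B(x,2r)$. If $\bar f\neq0$, the product of $1-f/\bar f$ with a standard cut-off is admissible. By (C) and Poincaré's inequality, $r^{d-2}\bar f^2\le C\int_{\mathcal B(x,2r)}|\nabla f|^2$. Therefore
$$
\int_{\partial\Omega\cap\mathcal B(x,r)}f^2\le Cr^{d-1}\bar f^2+Cr\int_{\mathcal B(x,2r)}|\nabla f|^2\le Cr\int_{\mathcal B(x,2r)}|\nabla f|^2 .
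$$
We sum over a covering of $\partial\Omega$ with bounded overlap and let $r\to0$. ∎

### 2.4. A potential estimate

**Lemma 2.3.** *Let $\mu$ be a positive measure of finite mass $\|\mu\|$ on the unit ball $\mathcal B$, and let $\delta=2^{-n}$ with $n\ge1$. Suppose that at every point $x$ of a set $G\subset\mathcal B$,*
$$
\mu(\mathcal B(x,s))\le Ms^{d-2}\min(1,s^2/\delta^2)\quad\text{for all }s>0. \tag{2.6}
$$
*Then $\int_G(I\mu)^2dx\le CMn\|\mu\|$.*

*Proof.* Let $s$ run over the powers of two with $s\le2$, and put $a_s(x)=s^{1-d}\mu(\mathcal B(x,s))$. Then $I\mu\le C\sum_sa_s$. On $G$ we have $a_s\le M\min(1/s,s/\delta^2)$, whence
$$
(I\mu)^2\le C\sum_sa_s\sum_{s'\ge s}a_{s'}\le CM\sum_s\frac{a_s}{\max(s,\delta)} .
$$
It remains to observe that $\int a_s\,dx=Cs\|\mu\|$ and $\sum_ss/\max(s,\delta)\le Cn$. ∎

## 3. The lower limit in two dimensional domains

We prove Theorem 1.1. By Proposition 2.1 and truncation, it suffices to show that
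$$
\liminf_{b\to+\infty}\lambda^{\rm DN}(bA)\le\frac{\|\nabla f\|_\Omega^2}{\|f\|_{\partial\Omega}^2} \tag{3.1}
$$
for every $f\in H^1_Z$ with $0\le f\le1$ and non-zero trace.

Extend $B$ by zero. Extend $f$ to a function with values in $[0,1]$ such that $1-f\in H^1(\mathbb R^2)$ has compact support in a disk $\mathcal D\supset\overline\Omega$, and put $E=\int_{\mathbb R^2}|\nabla f|^2$. Fix a small $\varepsilon\in(0,1/4)$. In what follows $T$ is a large integer, and the constants do not depend on $T$.

**Step 1. Selecting the significant holes.**

Since $\sum 1/(K\log K)$ diverges, there is an integer $K_1>T$ such that
$$
\sum_{K=T}^{K_1}\frac1{TK\log K}>E. \tag{3.2}
$$
Recall that $f=0$ a.e. on $U$. We can therefore choose a mollification $h$ of $f$, equal to $1$ outside a compact subset of $\mathcal D$, such that
$$
\|h-f\|_{H^1}\le1/T,\qquad |U\cap\{h>\varepsilon\}|\le K_1^{-TK_1}. \tag{3.3}
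$$
Let $s\in[2\varepsilon,3\varepsilon]$ be a regular value of $h$, and let $G_1,G_2,\dots$ be the connected components of $\{h<s\}$. We order them so that $e_i=\int_{G_i}|\nabla h|^2$ is non-increasing, and we continue this finite list by empty sets. Since $\sum e_i\le E$, it follows from (3.2) that there is $K\in[T,K_1]$ with
$$
e_K\le\frac1{TK\log K}.
$$
The function $(s-h)\mathbf 1_{G_i}$ belongs to $H^1_0(\mathcal D)$ and is at least $\varepsilon$ on $G_i\cap\{h\le\varepsilon\}$. For $i>K$ and $G_i\neq\emptyset$, (2.2) gives
$$
|G_i\cap\{h\le\varepsilon\}|\le Ce^{-\varepsilon^2/e_K}e^{-\varepsilon^2/e_i}\le CK^{-\varepsilon^2TK}\,e_i/\varepsilon^2. \tag{3.4}
$$
Define
$$
\mathcal I=\{i\le K:\ |G_i|\ge K^{-TK}\},\qquad R=U\setminus\bigcup_{i\in\mathcal I}G_i .
$$
The set $R$ is covered by $U\cap\{h>\varepsilon\}$, by the sets in (3.4), and by at most $K$ components of measure less than $K^{-TK}$. Consequently,
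$$
|R|\le CK^{-\varepsilon^2TK}. \tag{3.5}
$$

**Step 2. Concentrating the fluxes at points.**

Let $g=(h-4\varepsilon)_+$. It vanishes on every $G_i$, and its support lies in the open set $O=\{h>s\}$. Write $\omega_y(x)=\nabla_x\arg(x-y)$, so that $|\omega_y(x)|=|x-y|^{-1}$.

For $i\in\mathcal I$, define $\rho_i$ by $\pi\rho_i^2=|G_i|$. Since $\|g(\cdot+z)-g\|^2\le|z|^2E$ and $g=0$ on $G_i$,
$$
\frac1{|G_i|}\int_{G_i}\int_{|z|<\rho_i}\frac{g(y+z)^2}{|z|^2}\,dz\,dy\le E .
$$
We can thus pick $y_i\in G_i$ such that
$$
\int_\Omega g^2|\omega_{y_i}|^2dx\le E+2\pi\log\frac{\operatorname{diam}\mathcal D}{\rho_i}\le CTK\log K\le CK^3. \tag{3.6}
$$
Choose one interior point in each bounded component of $\mathbb R^2\setminus\Omega$, and call these points $z_1,\dots,z_J$. There are real numbers $c_l$ and $\phi_0\in H^1(\Omega)$ such that
$$
A=\frac1{2\pi}\int\omega_yB(y)\,dy+\sum_{l=1}^Jc_l\omega_{z_l}+\nabla\phi_0\quad\text{in }\Omega.
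$$
The set $G_i$ is connected and its closure does not meet $O$. A closed curve in $O$ therefore has the same winding number around all points of $G_i$. Hence $\int_{G_i}(\omega_y-\omega_{y_i})B(y)\,dy$ is the gradient of a smooth function on $O$. With
$$
\Phi_i=\frac1{2\pi}\int_{G_i}B\,dy,\qquad a_R=\frac1{2\pi}\int_R\omega_yB(y)\,dy,
$$
we obtain
$$
A=a_R+\sum_{i\in\mathcal I}\Phi_i\omega_{y_i}+\sum_{l=1}^Jc_l\omega_{z_l}+\nabla\phi\quad\text{in }O\cap\Omega, \tag{3.7}
$$
where $\phi-\phi_0$ extends smoothly to $O$.

Fix $p_1\in(1,\min(p,2))$ and put $\gamma=1/p_1-1/p>0$. The inequalities of Young and Hölder, together with (3.5), give
$$
\|a_R\|_\Omega\le C\|B\mathbf 1_R\|_{L^{p_1}}\le CK^{-\gamma\varepsilon^2TK}. \tag{3.8}
$$

**Step 3. Choice of the field strength.**

Apply Dirichlet's theorem with $Q=K^3$ to the numbers $K\Phi_i$ and $Kc_l$, of which there are at most $K+J$. For $T\ge3J+1$ we obtain $b=qK$ and integers $n_i,n_l'$ such that
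$$
T\le b\le K^{4K},\qquad |b\Phi_i-n_i|\le K^{-3},\qquad |bc_l-n_l'|\le K^{-3}. \tag{3.9}
$$

**Step 4. Finishing the proof.**

Identify $\mathbb R^2$ with $\mathbb C$. Define $u\in H^1(\Omega)$ by $u=0$ outside $O$ and
$$
u(x)=g(x)\,e^{ib\phi(x)}\prod_{i\in\mathcal I}\Big(\frac{x-y_i}{|x-y_i|}\Big)^{n_i}\prod_{l=1}^J\Big(\frac{x-z_l}{|x-z_l|}\Big)^{n_l'}\quad\text{in }O\cap\Omega.
$$
By (2.1) and (3.6)–(3.9),
$$
\|\nabla_{bA}u\|_\Omega^2\le\|\nabla h\|_\Omega^2+C\big(K^{(4-\gamma\varepsilon^2T)K}+K\cdot K^{-3}\cdot K^{3/2}\big)^2 .
$$
Let $T\to+\infty$. Then $b\to+\infty$, the right-hand side tends to $\|\nabla f\|_\Omega^2$, and $\|u\|_{\partial\Omega}\to\|(f-4\varepsilon)_+\|_{\partial\Omega}$. Letting $\varepsilon\to0$ proves (3.1). The last assertion of Theorem 1.1 follows from Proposition 2.2. ∎

## 4. The case of dimension 3

### 4.1. A single flux ring

Let $(\varrho,\varphi,z)$ be cylindrical coordinates. Fix a smooth non-decreasing function $\beta$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$. For $\ell>0$, $m\ge8$ and $a=\ell/m$, consider the 1-form
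$$
\mathsf a=\beta\Big(\frac{\ell-\varrho}a\Big)\,\frac1a\,\beta'\Big(\frac za\Big)\,dz .
$$
It is smooth and supported in $\mathcal B(0,2\ell)$. Its curl is supported in the ring $\mathcal T=\{|\varrho-\ell|\le a,\ |z|\le a\}$. Moreover,
$$
\|\mathsf a\|_{L^2}^2\le C\ell m,\qquad \|\partial^\alpha\mathsf a\|_\infty\le C_\alpha a^{-|\alpha|-1}. \tag{4.1}
$$
Put $s=\sqrt{(\varrho-\ell)^2+z^2}$ and $S=\{\ell/4\le s\le\ell/2\}$, so that $|S|\asymp\ell^3$.

**Lemma 4.1.** *(i) For all $\Phi\in\mathbb R$ and $u\in H^1(S)$,*
$$
\int_S|\nabla_{\Phi\mathsf a}u|^2\ge c\,\ell^{-2}\sin^2(\Phi/2)\int_S|u|^2 .
$$
*(ii) If $\Phi\in2\pi\mathbb Z$, there is a Lipschitz function $v$, equal to $1$ outside $\mathcal B(0,2\ell)$, such that $\int|\nabla_{\Phi\mathsf a}v|^2\le C\ell/\log m$.*

*Proof.* Part (i) is the usual Aharonov–Bohm Hardy inequality (see [LW]). The circulation of $\mathsf a$ along each circle in $S$ on which $s$ and $\varphi$ are constant is $\pm1$. The tangential magnetic Laplacian on this circle is therefore bounded below by $s^{-2}\operatorname{dist}(\Phi/2\pi,\mathbb Z)^2$. We integrate in $s$ and $\varphi$, using $\ell/2\le\varrho\le3\ell/2$.

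For (ii), let $w=e^{i\Phi\beta(z/a)}$ for $\varrho<\ell$ and $w=1$ for $\varrho\ge\ell$. Outside $\mathcal T$, the function $w$ is smooth and $\nabla_{\Phi\mathsf a}w=0$. Take $v=\chi w$, where $\chi=0$ for $s\le2a$, $\chi=1$ for $s\ge\ell/2$, and $\chi=\log(s/2a)/\log(m/4)$ in between. ∎

### 4.2. Construction of the fields

For $k\ge1$, set
$$
m_k=2^{\lceil e^{\sqrt k}\rceil},\qquad b_k=\prod_{i<k}\frac{m_i}2,\qquad L_k=\frac{\log m_k}{k^2},\qquad r_k=m_k^{-2},\qquad \ell_k=\frac{L_kr_k^2}{m_k}.
$$
As $k\to\infty$,
$$
\frac{m_{k+1}}{m_k}\to\infty,\qquad \frac{\log m_{k+1}}{\log m_k}\to1,\qquad \log b_k\asymp\sqrt k\,e^{\sqrt k}. \tag{4.2}
$$
We use only the indices $k\ge k_0$, with $k_0$ large. In particular $1\le L_k\le m_k$.

Let $X_k$ be a maximal $r_k$-separated subset of $\partial\Omega$, so that $\#X_k\asymp r_k^{-2}$. With $\vec\nu$ the outward unit normal, the balls
$$
\mathcal B\big(x-r_k\vec\nu(x),\,r_k/4\big),\qquad x\in X_k,\ k\ge k_0,
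$$
are pairwise disjoint and lie in $\Omega$. In each of them we place $m_k$ disjoint balls $\mathcal B_{k,x,j}$, $1\le j\le m_k$, of radius $\rho_k=r_k/(4m_k)$. Note that $\rho_k\ge2\ell_k$.

Let $\mathsf a_{k,x,j}$ be the ring potential with parameters $(\ell_k,m_k)$, translated to the center of $\mathcal B_{k,x,j}$. The rings of generation $k$ have total length comparable to $L_k$. With $N=\lceil1/\varepsilon\rceil$, define
$$
A=\sum_{k,x,j}\frac{2\pi}{b_k}\Big(N+\frac j{m_k}\Big)\mathsf a_{k,x,j},\qquad A'=\sum_{k,x,j}\frac{2\pi N}{b_k}\,\mathsf a_{k,x,j}.
$$
The thickness $\ell_k/m_k$ is at least $m_k^{-6}$, and $\log b_k/\log m_k\to\infty$. Since the supports are disjoint, (4.1) shows that both series converge in every $C^n(\mathbb R^3)$. Also $B=\theta B'$ with $1\le\theta\le1+1/N$.

### 4.3. Proof of Theorem 1.2

**Step 1. Many rings carry a non-integral flux.**

Let $b\in[b_k,b_{k+1}]$ with $k\ge k_0$. We drop the index $k$ from $m,r,\rho,\ell,L$. The flux of $bA$ in the $j$-th ring of generation $k$ is
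$$
\Phi_j=2\pi Nb/b_k+2\pi j\tau,\qquad \tau=\frac b{b_km}\in\Big[\frac1m,\frac12\Big].
$$
Put $s_j=\sin^2(\Phi_j/2)$. Summing a geometric series and using $\sin\pi\tau\ge2\tau$, we find
$$
\sum_{j=1}^ms_j\ge\frac m2-\frac1{2\sin\pi\tau}\ge\frac m4. \tag{4.3}
$$

**Step 2. The lower bound for $A$.**

Let $u\in H^1(\Omega)$ and $f=|u|$. Fix $x\in X_k$, and write $\mathcal C=\Omega\cap\mathcal B(x,2r)$ and $\mathcal B_j=\mathcal B_{k,x,j}$. Let $S_j\subset\mathcal B_j$ be the corresponding translate of $S$.

After rescaling, the sets $\mathcal C$ are uniformly Lipschitz. Hölder's inequality and the scale invariant Sobolev–Poincaré inequality with exponent $6$ therefore give
$$
\ell^{-2}\int_{S_j}|f-f_{\mathcal B_j}|^2\le C\int_{\mathcal B_j}|\nabla f|^2,\qquad \rho\,|f_{\mathcal B_j}-f_{\mathcal C}|^2\le C\int_{\mathcal C}|\nabla f|^2 .
$$
The first estimate and Lemma 4.1(i) imply $s_j\ell f_{\mathcal B_j}^2\le C\int_{\mathcal B_j}|\nabla_{bA}u|^2$. We sum over $j$, and use the second estimate and (4.3), to get
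$$
m\ell\,f_{\mathcal C}^2\le C\Big(1+\frac{m\ell}\rho\Big)\int_{\mathcal C}|\nabla_{bA}u|^2 .
$$
Here $m\ell=Lr^2$ and $m\ell/\rho=4L/m\le4$. By the trace inequality,
$$
\int_{\partial\Omega\cap\mathcal B(x,r)}f^2\le Cr^2f_{\mathcal C}^2+Cr\int_{\mathcal C}|\nabla f|^2\le\frac CL\int_{\mathcal C}|\nabla_{bA}u|^2 .
$$
The balls $\mathcal B(x,r)$, $x\in X_k$, cover $\partial\Omega$, and the sets $\mathcal C$ have bounded overlap. Hence $\lambda^{\rm DN}(bA)\ge cL_k$. By (4.2), $\sqrt k\sim\log\log b$ and $L_k\asymp k^{-5/2}\log b$. This is the stated lower bound.

**Step 3. The upper bound for $A'$.**

Take $b=b_k$. In each ring of generation $i\le k$, the flux of $bA'$ is $2\pi Nb_k/b_i\in2\pi\mathbb Z$. Let $u$ be the product, over these rings, of the functions from Lemma 4.1(ii). Then $u=1$ on $\partial\Omega$ and on the balls of all later generations. For $i>k$ we have $b_k/b_i\le2/m_{i-1}$. Thus Lemma 4.1(ii) and (4.1) yield
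$$
\|\nabla_{b_kA'}u\|_\Omega^2\le C\sum_{i=k_0}^k\frac{L_i}{\log m_i}+CN^2\sum_{i>k}\frac{L_im_i}{m_{i-1}^2},
$$
with $C$ independent of $k_0$. The first term is at most $C/k_0$. By (4.2), the second is the tail of a convergent series. For $k_0$ large enough we get $\liminf_{b\to+\infty}\lambda^{\rm DN}(bA')\le\varepsilon$. The bound on $\sigma_Z$ follows from Proposition 2.1. ∎

## 5. Lower bounds for smooth fields

We prove the lower bound in Theorem 1.3(ii). The argument uses the stopping cubes and polynomial approximation familiar from the finite type case [HM, Sh]. The loss $b^{-\varepsilon}$ takes the place of the finite type assumption.

**Lemma 5.1.** *Let $A$ be smooth on the closed unit cube $Q_0$ and let $0<\varepsilon<1$. For large $b$ and all $u\in H^1(Q_0)$,*
$$
b^{1-\varepsilon}\int_{Q_0}|B||u|^2\le C\int_{Q_0}|\nabla_{bA}u|^2+\int_{Q_0}|u|^2 .
$$

*Proof.* Divide $Q_0$ into dyadic cubes of side $\delta\in[b^{-\varepsilon/2},2b^{-\varepsilon/2})$. Subdivide a cube $Q$ of side $\ell$ as long as $b\ell^2\sup_Q|B|>1$. This process terminates. On the final cubes of side $\delta$ we have $b^{1-\varepsilon}|B|\le b^{-\varepsilon}\delta^{-2}\le1$.

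On the other final cubes we have $b|B|\le\ell^{-2}$. It therefore suffices to prove that, uniformly for these cubes and for large $b$,
$$
\int_Q|\nabla_{bA}u|^2\ge c\,\ell^{-2}\int_Q|u|^2. \tag{5.1}
$$
Suppose that (5.1) fails, and take a sequence of cubes, with $b\to+\infty$, for which the best constant tends to zero. Rescale each cube to the unit cube. The rescaled field $\tilde B=b\ell^2B(x_0+\ell\,\cdot)$ satisfies $|\tilde B|\le1$ on the unit cube and $\sup|\tilde B|>1/4$ on the rescaled parent cube. For a fixed integer $n\ge2/\varepsilon$, its derivatives of order $n$ are $\mathcal O(b\delta^{n+2})=o(1)$.

By Taylor's formula, a subsequence of $\tilde B$ converges uniformly on the parent cube to a non-zero polynomial field. The potentials in the Poincaré gauge converge uniformly too, so the magnetic Neumann ground state energies on the unit cube converge. The limit is positive, because a non-zero solution of $\nabla_Au=0$ has constant modulus and forces the field to vanish. This contradiction proves (5.1). ∎

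Cover $\overline\Omega$ by finitely many subsets of $\overline\Omega$ diffeomorphic to $Q_0$, and pull back $A$ as a 1-form. Lemma 5.1 gives
$$
\int_\Omega\big(|\nabla|u||^2+b^{1-\varepsilon}|B||u|^2\big)\le C\|\nabla_{bA}u\|_\Omega^2+C\|u\|_\Omega^2 .
$$
Since $B\not\equiv0$, we have $\|u\|_\Omega^2\le C\|\nabla|u|\|_\Omega^2+C\int_\Omega|B||u|^2$. For large $b$ the last term is absorbed on the left. This proves $\lambda^{\rm DN}(bA)\ge c\,\sigma(b^{1-\varepsilon}|B|)$.

## 6. Upper bounds for general fields

### 6.1. A local test function

Write $\mathcal B_r=\mathcal B(0,r)$.

**Proposition 6.1.** *There are absolute constants $\eta,C>0$ with the following property. Let $\delta=2^{-n}$ with $n\ge10$, and let $A$ be smooth on $\overline{\mathcal B_1}$ with $|B|\le\delta^{-2}$. Suppose that some real $f\in H^1(\mathcal B_1)$ of mean $1$ satisfies*
$$
\int_{\mathcal B_1}\big(|\nabla f|^2+|B|f^2\big)\le\eta/n .
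$$
*Then there is $u\in H^1_0(\mathcal B_1)$ such that $|u|\le1$, $\int|\nabla_Au|^2\le C$ and $\int_{\{x_d=0\}}|u|^2\ge1/C$.*

*Proof.* **Step 1. Good and bad cubes.**

Consider the dyadic cubes $q$ of side $\delta$ which meet $\mathcal B_{3/4}$. Call $q$ bad if $f_q\le1/2$, and good otherwise. On a good cube, Poincaré's inequality gives
$$
\int_q|B|\le8\int_q|B|f^2+8\delta^{-2}\int_q|f-f_q|^2\le C\int_q\big(|\nabla f|^2+|B|f^2\big).
$$
Hence the union $\mathcal G$ of the good cubes satisfies
$$
\int_{\mathcal G}|B|\le C\eta/n. \tag{6.1}
$$

We control the bad cubes by Frostman's construction. Spread the mass $\delta^{d-2}$ uniformly over each of them. Then go through the dyadic cubes $Q$ of sides $\ell(Q)=2\delta,4\delta,\dots,1$, in this order. Whenever the mass of $Q$ exceeds $\ell(Q)^{d-2}$, scale the measure on $Q$ down to this mass.

The resulting measure $\mu$ satisfies (2.6) everywhere, with an absolute constant $M$. The maximal cubes $Q_i$ of this construction with $\mu(Q_i)=\ell(Q_i)^{d-2}$ cover the bad cubes, so that $\|\mu\|=\sum_i\ell(Q_i)^{d-2}$. By (2.3) and Lemma 2.3,
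$$
\tfrac12\|\mu\|\le\int(1-f)\,d\mu\le C\|\nabla f\|\,\|I\mu\|_{L^2(\mathcal B_1)}\le C\sqrt{\eta\|\mu\|}.
$$
Therefore
$$
\sum_i\ell(Q_i)^{d-2}\le C\eta. \tag{6.2}
$$
From now on, fix $\zeta\in C_c^\infty(\mathcal B_{1/2};[0,1])$ equal to $1$ on $\mathcal B_{1/4}$.

**Step 2. Dimension two.**

For small $\eta$, (6.2) shows that there are no bad cubes. By (6.1), the measure $|B|\,dx$ on $\mathcal B_{1/2}$ has mass at most $C\eta/n$, and it satisfies (2.6) everywhere. By (2.4) and Lemma 2.3, there is $\phi$ with $\|A-\nabla\phi\|_{L^2(\mathcal B_{1/2})}\le C$. We take $u=\zeta e^{i\phi}$.

**Step 3. Dimension three: removing the bad cubes.**

We use the ball growth procedure of Jerrard [J] and Sandier [Sa]. Start with the closed balls concentric with the $Q_i$ and of radii $\ell(Q_i)\ge\delta$. Whenever two balls meet, replace them by one ball which contains both and whose radius is the sum of the radii. Between mergers, let each radius grow according to $r'(t)=r(t)$, for $0\le t\le1$. By (6.2), the sum of the radii stays below $C\eta$, which we may assume is less than $1/100$.

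The regions swept out by the spheres are disjoint, up to null sets, and avoid the bad cubes. Hence
$$
\int_0^1\sum_ir_i(t)\int_{\partial\mathcal B^i(t)\cap\mathcal B_{3/4}}|B|\;dt\le\int_{\mathcal G}|B|.
$$
Choose a time at which the sum is at most its mean value and no merger occurs. Keep only the balls $\mathcal B^i$ which meet $\mathcal B_{1/2}$. They are disjoint, they lie in $\mathcal B_{3/4}$, and
$$
\sum_ir_i\int_{\partial\mathcal B^i}|B|\le C\eta/n. \tag{6.3}
$$

Let $\Pi_i$ be the radial projection onto $\partial\mathcal B^i$ from its center $c_i$. Define $\hat A=\Pi_i^*A$ in $\mathcal B^i$, and $\hat A=A$ elsewhere. The tangential part of $\hat A$ is continuous across the spheres, and $\hat A=\mathcal O(|x-c_i|^{-1})$ near $c_i$. Its distributional curl therefore has no singular part. In $\mathcal B^i$,
$$
|\operatorname{curl}\hat A(x)|\le r_i^2|x-c_i|^{-2}\,|B(\Pi_ix)| .
$$
Thus $\hat A\in L^2$ and $\operatorname{curl}\hat A\in L^{6/5}$. By (6.1) and (6.3), the measure $\hat\mu=|\operatorname{curl}\hat A|\,dx$ on $\mathcal B_{1/2}$ has mass at most $C\eta/n$. By (2.4), there is $\phi\in H^1(\mathcal B_{1/2})$ with $|\hat A-\nabla\phi|\le C\,I\hat\mu$.

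**Step 4. Dimension three: finishing the proof.**

Consider the points $x$ such that $\hat\mu(\mathcal B(x,s))>s$ for some $s\ge\delta$. By Vitali's lemma, they are covered by finitely many balls whose radii add up to at most $5\|\hat\mu\|$. Add the doubles of the $\mathcal B^i$ to these balls, and call the resulting family $\mathcal F$. Its radii add up to at most $C\eta$.

A point of $\mathcal B_{1/2}$ outside the balls of $\mathcal F$ is at distance at least $\delta$ from every $\mathcal B^i$. At such a point, $\hat\mu$ satisfies (2.6) with an absolute constant. For $s\ge\delta$ this holds by construction, and for $s<\delta$ it follows from $|B|\le\delta^{-2}$.

Taking a minimum of standard cut-offs, we obtain $\chi$ with values in $[0,1]$ which vanishes on the balls of $\mathcal F$, equals $1$ outside their doubles, and satisfies $\int|\nabla\chi|^2\le C\eta$. Let $u=\zeta\chi e^{i\phi}$. Since $\hat A=A$ where $\chi>0$, (2.1) and Lemma 2.3 give
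$$
\int|\nabla_Au|^2\le C+Cn\|\hat\mu\|\le C .
$$
The set $\{\chi<1\}$ meets the plane $\{x_3=0\}$ in an area at most $C\eta^2$. For small $\eta$, this gives the lower bound on the trace. ∎

### 6.2. Proof of Theorem 1.3

Let $\sigma=\sigma(|B|)$, and let $f\ge0$ be a minimizer. Flatten $\partial\Omega$ by finitely many fixed charts, pulling back $A$ as a 1-form. This changes all quantities by bounded factors.

For small $r$, cover $\partial\Omega$ by the flat faces of a family of coordinate half-balls of radius $r$ with bounded overlap. On at least one of these half-balls, the integral of $f^2$ over the face is positive and the energy of $f$ is at most $C\sigma$ times this integral. Rescale this half-ball to radius $1$. Then pull back $f$ and $A$ to $\mathcal B_1$ by the folding map $x_d\mapsto|x_d|$. The new potential is bounded, and its distributional curl $\tilde B$ satisfies
$$
\|\tilde B\|_\infty\le C\|B\|_\infty,\qquad \int_{\mathcal B_1}\big(|\nabla f|^2+|\tilde B|f^2\big)\le Cr\sigma\int_{\{x_d=0\}}f^2\le Cr\sigma\Big(f_{\mathcal B_1}^2+\int_{\mathcal B_1}|\nabla f|^2\Big).
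$$
Choose $n\ge10$ with $n\asymp\log(2+\|B\|_\infty)$ and $4^n\ge C\|B\|_\infty$. Take $r=c/(n(1+\sigma))$, with $c>0$ small and depending only on $\Omega$. The gradient term on the right is then absorbed. After dividing $f$ by its positive mean, its energy is at most $\eta/(2n)$.

We apply Proposition 6.1 to a sufficiently fine mollification of the potential. Since $|u|\le1$, the energy bound persists for the original potential. Restrict $u$ to the half-ball, return to $\Omega$ and extend by zero. This gives $\lambda^{\rm DN}(A)\le C/r$, which is (i).

The upper bound in (ii) follows from (i), because $\sigma(b|B|)\ge\sigma(|B|)>0$ for $b\ge1$. The lower bound was proved in Section 5. ∎

## References

[AS] J. Avron, B. Simon, *A counterexample to the paramagnetic conjecture*, Phys. Lett. A 75 (1979).

[CGHP] T. Chakradhar, K. Gittins, G. Habib, N. Peyerimhoff, *A note on the magnetic Steklov operator on functions*, preprint (2024).

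[CF] M. Christ, S. Fu, *Compactness in the $\bar\partial$-Neumann problem, magnetic Schrödinger operators, and the Aharonov–Bohm effect*, Adv. Math. 197 (2005); arXiv:math/0311225.

[HKN] B. Helffer, A. Kachmar, F. Nicoleau, *Asymptotics for the magnetic Dirichlet-to-Neumann eigenvalues in general domains*, arXiv:2501.00947.

[HM] B. Helffer, A. Mohamed, *Semiclassical analysis for the ground state energy of a Schrödinger operator with magnetic wells*, J. Funct. Anal. 138 (1996).

[HN] B. Helffer, F. Nicoleau, *On the magnetic Dirichlet to Neumann operator on the disk: strong diamagnetism and strong magnetic field limit*, arXiv:2411.15522.

[HH] R. Hempel, I. Herbst, *Strong magnetic fields, Dirichlet boundaries, and spectral gaps*, Comm. Math. Phys. 169 (1995).

[HeN] I. Herbst, S. Nakamura, *Schrödinger operators with strong magnetic fields: quasi-periodicity of spectral orbits and topology*, mp_arc 97-642.

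[IL] T. Iwaniec, A. Lutoborski, *Integral estimates for null Lagrangians*, Arch. Rational Mech. Anal. 125 (1993).

[J] R. L. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999).

[LW] A. Laptev, T. Weidl, *Hardy inequalities for magnetic Dirichlet forms*, Oper. Theory Adv. Appl. 108 (1999).

[LS] C. Léna, M. Sundqvist, *Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk*, arXiv:2609.08774.

[M] J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971).

[Sa] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998).

[Sh] Z. Shen, *The magnetic Laplacian with a higher-order vanishing magnetic field in a bounded domain*, arXiv:2505.03690.
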